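\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\ort}{\mathrm{ort}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\last}{end}

\title{\bf Symplectic Leaves of Reductive Poisson--Lie Groups\\
by a Fixed Point Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

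\begin{document}
\maketitle

\begin{abstract}
Yakimov classified the symplectic leaves of the complex reductive Poisson--Lie
groups defined by Belavin--Drinfeld $r$-matrices. We give a short proof in which
the induction over Levi subgroups is replaced by the largest fixed point of one
monotone map on parabolic subgroups. The proof also yields the dimensions of the
leaves, and corrects the formula for them in the original preprint.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A Belavin--Drinfeld $r$-matrix makes a complex reductive group $G$ into a
Poisson--Lie group. Its symplectic leaves are governed by the double cosets in
$G\times G$ of the dual group $G^r$, which is essentially a product of two
parabolic subgroups glued along their Levi factors. Yakimov \cite{Y} proved that
the leaves are classified by a pair of minimal length coset representatives in the
Weyl group, a twisted conjugacy class in a semisimple group, and a point in a
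quotient of a torus. He obtained a parallel result for a Poisson--Lie subgroup
$G_-$ of $G$.

Orbit problems of this kind have since been studied by Lu--Yakimov \cite{LY},
Evens--Lu \cite{EL}, Lusztig \cite{Lu}, He \cite{He}, Springer \cite{Sp},
Pink--Wedhorn--Ziegler \cite{PWZ}, and Lang \cite{La}. The standard method, used
in \cite{Y,LY,EL,PWZ,La}, is a descent. One fixes a parabolic double coset, builds
a problem of the same type on a smaller group, and starts again. This produces a
sequence of double coset representatives in smaller and smaller Weyl groups. A
combinatorial argument then matches such sequences with minimal length coset
representatives, and dimensions are followed through every stage.

The purpose of this note is to prove Yakimov's theorems without the descent. To a
group element $g$ we attach an inclusion preserving map $F_g$ on parabolic
subgroups, and we take its largest fixed point $R(g)$. A single Bruhat
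decomposition with respect to $R(g)$ puts $g$ in normal form up to a unipotent
factor, and a finite geometric series removes that factor. Since $R(g)$ is
canonical, an element relating two normal forms must conjugate the corresponding
parabolics. This gives both the uniqueness of the normal form and the stabilizers.
The argument needs no minimal double coset representatives, no factorization of
Weyl group elements, and no dense open pieces of orbits.

The subgroup $R(g)$ itself is not new. It is the limit of a sequence of the kind
used in \cite{Lu}, and it appears as the canonical parabolic in the theory of
$G$-zips \cite{KLR}. Its description as a largest invariant subgroup, together
with its equivariance, has a counterpart for abstract groups in
\cite[Sect.~9]{PWZ} and \cite{La}. These two papers are the closest to ours; in
both, the classification still comes from the descent. The geometric series is the
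usual way to solve Lang's equation for a nilpotent endomorphism. Our contribution
is to derive the classification and the dimensions directly from the fixed point
property. (We have not had access to the text of \cite{Sp}.)

Sect.~1 reduces the problem to double cosets. Sect.~2 contains the fixed point
argument. Sections 3 and 4 specialize it to $G_-$ and to $G$, and recover
\cite[Theorems 4.5, 4.16, 5.1, 5.5]{Y} with the same classifying data. One
assertion has to be changed: the dimension formula for the full group $G$ in
\cite[Theorems 5.3, 5.5]{Y} is false as printed. We prove the correct formula and
give counterexamples to the printed one in Sect.~4.2. All references to \cite{Y}
are to the preprint of April 2000; we have not compared it with the journal version.

\medskip
\noindent{\bf Notation.}
Reductive groups are connected complex algebraic groups. We write $X'$ for the
derived group, $Z(X)$ for the center, and ${}^gX=gXg^{-1}$. Lie subgroups need not
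be closed; they and their orbits carry their own manifold topologies. We fix a
maximal torus $H$, with root system $\Delta$ and Weyl group $W$, and $\dot w$ is a
representative of $w\in W$. The set of roots of an $H$-stable subgroup $X$ is
$\Delta(X)$. The Levi factor of a parabolic $R\supset H$ is the one containing
$H$, and $W_R$ is its Weyl group. We use the following textbook facts \cite{Bo}.
\begin{itemize}
\item[(P1)] A parabolic subgroup is its own normalizer. Conjugate parabolics
containing a common Borel subgroup are equal.
\item[(P2)] For parabolics $R_1,R_2\supset H$, the map $w\mapsto R_1\dot wR_2$
induces a bijection from $W_{R_1}\backslash W/W_{R_2}$ to $R_1\backslash G/R_2$.
\item[(P3)] Let $R\subset P$ be parabolics containing $H$. If $p\in P$ and
$H\subset{}^pR$, then $p\in\dot xR$ for some $x\in W_P$. (This is the conjugacy of
the maximal tori of $R$.)
\end{itemize}

\section{Factorizable reductive Poisson--Lie groups}

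\subsection{The dual group}

Let $G$ be reductive, with opposite Borel subgroups $B_\pm\supset H$ and positive
roots $\Delta_+$. Equip $G$ with the Sklyanin bracket of an $r$-matrix attached to
a Belavin--Drinfeld triple $(\Gamma_1,\Gamma_2,\tau)$. Let
$P_+=L_1\ltimes N_+\supset B_+$ and $P_-=L_2\ltimes N_-\supset B_-$ be the
parabolics whose Levi factors have simple roots $\Gamma_1$ and $\Gamma_2$. Denote
by $d$ the diagonal embeddings of $\g$ and $G$. We take two classical results from
Poisson geometry.

The first is the description of the double \cite{BD,RS}; see also \cite{ES}. It is
the Lie algebra $\g\oplus\g$, and the dual of $\g$ is a subalgebra complementary
to $d(\g)$, of the form
\begin{equation}\label{gr}
\g^r=(\n_+\oplus\n_-)+\{(x,\theta x)\mid x\in\fl_1'\}+\z .
\end{equation}
Here $\theta:\fl_1'\to\fl_2'$ is an isomorphism which maps $\h\cap\fl_1'$ to
$\h\cap\fl_2'$ and induces $\tau$ on roots. The subspace
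$\z\subset\Lie(Z(L_1)\times Z(L_2))$ depends on the Cartan part of the $r$-matrix.
Put $\fc=\g^r\cap(\h\oplus\h)$, and let $G^r\subset G\times G$ be the connected
subgroup with Lie algebra $\g^r$. We do not assume that $G^r$ is closed.

The second is the theorem of Semenov-Tian-Shansky \cite{STS,LW}: the symplectic
leaves of $G$ are the connected components of the manifolds $d^{-1}(\cO)$, where
$\cO$ runs over the $G^r$ double cosets of $G\times G$.

\subsection{From double cosets to leaves}

Let $\Sigma=d^{-1}(G^r)$. As in \cite{Y}, a symplectic leaf of $G/\Sigma$ means
the image of a leaf of $G$. The proof of the next statement follows
\cite[Sect.~1.3]{Y}.

\begin{proposition}\label{passage}
The map $\cO\mapsto d^{-1}(\cO)/\Sigma$ is a bijection from the $G^r$ double
cosets to the leaves of $G/\Sigma$. The leaves of $G$ in $d^{-1}(\cO)$ have
dimension $\dim\cO-\dim G$, and $\Sigma$ permutes them transitively.
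\end{proposition}

\begin{proof}
Let $\delta(x)$ be the determinant, in fixed bases, of
$\Ad_x:\g^r\to(\g\oplus\g)/d(\g)$. The set $d(G)xG^r$ is open exactly when
$\delta(x)\ne0$. The locus where a nonzero holomorphic function on a connected
complex manifold does not vanish is dense and connected. So $\{\delta\neq0\}$ is a
single such set, namely $\Omega=d(G)G^r$, and it is dense.

For $x\in\cO$, the dense open sets $\Omega x$ and $\Omega$ meet, hence $G^rx$
meets $\Omega$. Thus $\delta|_{\cO}\not\equiv0$, and $\cO\cap\Omega$ is nonempty
and connected. The map $G\times G^r\to\Omega$, $(g,a)\mapsto d(g)a$, is a Galois
covering with group $\Sigma$. The preimage of $\cO\cap\Omega$ is
$d^{-1}(\cO)\times G^r$, and $G^r$ is connected. All the assertions follow.
\end{proof}

The group $\Sigma$ is countable, being the group of a connected covering. A leaf
of $G/\Sigma$ is the quotient of any leaf above it by the free action of its
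stabilizer in $\Sigma$. If $\Sigma$ is discrete in $G$, for instance if $G^r$ is
closed, this is a covering of manifolds. Otherwise $G/\Sigma$ is not Hausdorff,
and ``covering'' is to be read as such a quotient.

\subsection{The group $\Sigma$}

In \cite[Theorem 4.12, Proposition 5.4]{Y} the following is obtained by an
induction over Belavin--Drinfeld triples.

\begin{proposition}\label{sigma}
We have $\Sigma\subset H$, that is, $d(G)\cap G^r=d(H)\cap G^r$.
\end{proposition}

\begin{proof}
Choose $\rho\in\h$ on which every simple root equals $1$. Since $\tau$ preserves
the heights of roots, $d(\exp t\rho)$ normalizes \eqref{gr}. Hence $\exp t\rho$
normalizes $\Sigma$. A continuous path in a countable subset of $G$ is constant,
so $\Sigma$ centralizes $\rho$. As $\rho$ is regular, its centralizer is $H$.
\end{proof}

\section{Orbits of two glued parabolic subgroups}

\subsection{The classification theorem}

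In this Section $G$ is any reductive group, and the data are:
\begin{itemize}
\item parabolics $P=L\ltimes N_P$ and $Q=M\ltimes N_Q$ containing $H$;
\item an isomorphism $\Theta:L'\to M'$ taking $H\cap L'$ to $H\cap M'$, with
induced bijection $\tau:\Delta(L)\to\Delta(M)$;
\item a complex Lie subgroup $C\subset Z(L)\times Z(M)$, possibly disconnected.
\end{itemize}
For $X\subset L'$ put $X_\Theta=\{(x,\Theta x)\mid x\in X\}$. We study the action
\begin{equation}\label{E}
(p,q)\cdot g=pgq^{-1}\qquad\text{of}\qquad E=(N_P\times N_Q)\,L'_\Theta\,C
\qquad\text{on } G .
\end{equation}
Note that $P=H\,\mathrm{pr}_1(E)$ and $Q=H\,\mathrm{pr}_2(E)$.

For $w\in W$, apply the injection $w\tau:\Delta(L)\to\Delta$ repeatedly to a root
$\alpha$. If the process stops, its last term is a root outside $\Delta(L)$,
denoted $\last_w(\alpha)$. The roots for which it never stops form a set
$\Delta^w$, which $w\tau$ permutes. By Lemma \ref{fixed} below, $\Delta^w$ is the
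root system of a Levi subgroup $G^w\supset H$; let $W^w$ be its Weyl group. Since
$\tau\Delta^w=w^{-1}\Delta^w$, the subgroup
\[
S^w=(L'\cap G^w)_\Theta\,C\subset E
\]
preserves $G^w\dot w$. Also $\Delta^w\subset w\Delta(M)$ is disjoint from
$w\Delta(N_Q)$, so we may define
\begin{equation}\label{lambda}
\lambda(w)=\#\{\beta\in\Delta(N_Q)\mid \last_w(w\beta)\notin\Delta(P)\}.
\end{equation}

Call a positive system $\Delta_+$ \emph{admissible} if $\Delta(L)$ and $\Delta(M)$
are generated by simple roots and $\tau$ preserves signs. We do not require $P$ or
$Q$ to be standard. Fix such a system, and let $V$ be the set of minimal length
representatives for $W/W_Q$. Thus $v\in V$ if and only if $v\tau$ preserves the
signs of roots.

\begin{theorem}\label{main}
Each $E$-orbit in $G$ meets $G^v\dot v$ for exactly one $v\in V$, and the
intersection is a single $S^v$-orbit. For $g\in G^v\dot v$,
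\begin{equation}\label{dim}
\dim E\cdot g=\dim P-\dim G^v+\lambda(v)+\dim S^v\cdot g .
\end{equation}
If $P$ and $Q$ are standard for $\Delta_+$, then $\lambda(v)$ is the length $l(v)$.
\end{theorem}

\subsection{The fixed point}

Identify $L/Z(L)$ with $M/Z(M)$ by $\Theta$, and let $\pi_P,\pi_Q$ be the
projections of $P,Q$ onto this group. Then $\pi_P(p)=\pi_Q(q)$ for $(p,q)\in E$.
For $g\in G$ and a subgroup $R\subset G$ put
\[
F_g(R)=\pi_P^{-1}\,\pi_Q(Q\cap g^{-1}Rg).
\]
The map $F_g$ preserves inclusions, and directly from the definition
\begin{equation}\label{equiv}
F_{agq^{-1}}({}^aR)={}^pF_g(R)\qquad\text{for } a\in G,\ (p,q)\in E .
\end{equation}
Let $R\supset H$ be parabolic. Then $Q\cap\dot w^{-1}R\dot w$ contains a Borel
subgroup of $M$ containing $H$, and its Lie algebra is a sum of $\h$ and root
spaces. So $F_{\dot w}(R)$ is the parabolic containing $H$ with roots
\begin{equation}\label{roots}
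\Delta(N_P)\cup\{\alpha\in\Delta(L)\mid w\tau\alpha\in\Delta(R)\}.
\end{equation}
By (P2) and \eqref{equiv}, every $F_g$ therefore takes parabolics to parabolics.
The chain $G\supset F_g(G)\supset F_g^2(G)\supset\cdots$ of parabolics becomes
constant. Its limit $R(g)\subset P$ is fixed by $F_g$, and contains every subgroup
fixed by $F_g$. By \eqref{equiv},
\begin{equation}\label{Requiv}
R(pgq^{-1})={}^pR(g)\qquad\text{for }(p,q)\in E .
\end{equation}
Put $R_w=R(\dot w)$, and let $U_w$ be its unipotent radical.

\begin{lemma}\label{fixed}
The Levi factor $G^w$ of $R_w$ has root system $\Delta^w$, and $\Delta(U_w)$
consists of the roots $\alpha\notin\Delta^w$ with $\last_w(\alpha)\in\Delta(N_P)$.
Moreover $R(g)=R_w$ for all $g\in R_w\dot w$.
\end{lemma}

\begin{proof}
Let $R_j=F_{\dot w}^j(G)$, with unipotent radical $U_j$. By \eqref{roots},
$\Delta(R_j)$ consists of the roots on which $(w\tau)^j$ is defined, together with
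those other roots $\alpha$ for which $\last_w(\alpha)\in\Delta(N_P)$. Since
$\last_w(-\alpha)=-\last_w(\alpha)$, the former are the roots of the Levi factor
and the latter are the roots of $U_j$. Taking $j$ large proves the first assertion.

If $g\in R_w\dot w$, then $g\in R_j\dot w$ for all $j$. So
$F_g(R_j)=F_{\dot w}(R_j)=R_{j+1}$, and $R(g)=R_w$.
\end{proof}

We have $U_w=(U_w\cap L)\ltimes N_P$ and $U_w\cap L\subset L'$. Let
$\psi:U_w\to M'$ be the projection to $U_w\cap L$ followed by $\Theta$. Then
$(u,\psi(u))\in E$ for all $u\in U_w$.

\begin{lemma}\label{lang}
For $g\in G^w\dot w$, the formula $\nu(u)={}^g\psi(u)$ defines an endomorphism of
$U_w$, and $u\mapsto u\,\nu(u)^{-1}$ is an automorphism of the variety $U_w$.
Consequently $U_w\,g\subset E\cdot g$.
\end{lemma}

\begin{proof}
By the previous proof, $w\tau$ maps $\Delta(U_{j+1})\cap\Delta(L)$ into
$\Delta(U_j)$. Also $G^w\subset R_j$ normalizes $U_j$. Hence
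$\nu(U_{j+1})\subset U_j$. Now $U_0$ is trivial and $U_j=U_w$ for large $j$. So
$\nu$ maps $U_w$ to itself and some power $\nu^j$ is trivial. The inverse of
$u\mapsto u\,\nu(u)^{-1}$ is then
\[
u\mapsto u\,\nu(u)\,\nu^2(u)\cdots\nu^{j-1}(u).
\]
Finally, $(u,\psi(u))\cdot g=u\,\nu(u)^{-1}g$.
\end{proof}

\subsection{Normal forms and stabilizers}

\begin{lemma}\label{exist}
Every $E$-orbit meets $G^w\dot w$ for some $w\in W$.
\end{lemma}

\begin{proof}
By \eqref{Requiv} and the conjugacy of the maximal tori of $P$, the orbit contains
a point $g$ for which $R=R(g)$ contains $H$. By (P2), write $g=a\dot wq^{-1}$ with
$a\in R$ and $(p,q)\in E$. Then \eqref{equiv} gives
\[
R=F_g(R)={}^pF_{\dot w}(R).
\]
Thus $p^{-1}Rp\supset H$, and by (P3) we have $p\dot x\in R$ for some
$\dot x\in L'$ normalizing $H$. Replace $p$, $q$, $\dot w$ by $p\dot x$,
$q\Theta(\dot x)$, $\dot w\Theta(\dot x)$. This does not change $g$, and now
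$p\in R$. The displayed equation becomes $F_{\dot w}(R)=R$, so $R\subset R_w$.
Therefore $p^{-1}gq=p^{-1}a\dot w$ lies in $R_w\dot w=U_wG^w\dot w$, and Lemma
\ref{lang} applies.
\end{proof}

\begin{lemma}\label{stab}
For $w\in W$ and $g\in G^w\dot w$ we have $(E\cdot g)\cap G^w\dot w=S^w\cdot g$ and
\[
\dim\Stab_E(g)=\dim\Stab_{S^w}(g)+\dim N_Q-\lambda(w).
\]
\end{lemma}

\begin{proof}
The group $Y=R_w\cap{}^gN_Q$ is conjugate under $G^w$ to $R_w\cap{}^{\dot w}N_Q$.
The latter is unipotent, hence connected. It is $H$-stable, and none of its roots
lies in $\Delta^w$. So $Y\subset U_w$ and $\dim Y=\dim N_Q-\lambda(w)$, by Lemma
\ref{fixed}.

Suppose that $(p,q)\in E$ and $pgq^{-1}\in G^w\dot w$. By \eqref{Requiv} and Lemma
\ref{fixed}, $p$ normalizes $R_w$, so $p\in R_w$. Since
$L'\cap R_w=(L'\cap G^w)(U_w\cap L)$, there is a unique factorization
\[
(p,q)=s\,(u,\,n\psi(u)),\qquad s\in S^w,\quad u\in U_w,\quad n\in N_Q .
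\]
The second factor sends $g$ to $kg$, where $k=u\,\nu(u)^{-1}({}^gn)^{-1}$. As $s$
preserves $G^w\dot w$, we have $k\in G^w$. Then
${}^gn=k^{-1}u\,\nu(u)^{-1}$ lies in $Y\subset U_w$, so
$k\in G^w\cap U_w=\{e\}$. Hence $pgq^{-1}=s\cdot g$, which proves the first claim.

It also follows that $(p,q)$ fixes $g$ if and only if $s$ fixes $g$ and
$u\,\nu(u)^{-1}={}^gn$. By Lemma \ref{lang}, the solutions $(u,n)$ of this
equation form a variety isomorphic to $Y$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Lemma \ref{stab} describes the intersections. It also gives \eqref{dim}, because
\[
\dim E-\dim S^v=\dim P-\dim G^v+\dim N_Q .
\]
Suppose that $P$ and $Q$ are standard. As $v\tau$ preserves signs, \eqref{lambda}
counts the $\beta\in\Delta(N_Q)$ with $v\beta<0$. These are all the inversions of
$v$, so $\lambda(v)=l(v)$.

It remains to show that the element $w$ of Lemma \ref{exist} can be taken in $V$,
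in exactly one way. Let $P^+$ be the standard parabolic with Levi factor $L$, and
let $R_w^+$ be the group $R_w$ formed with $P^+$ in place of $P$. Its Levi factor
is again $G^w$. For $x\in W_P$ choose $\dot x\in L'$, and let $x*w\in W$ be the
class of $\dot x\dot w\Theta(\dot x)^{-1}$. Applied to $P^+$, formula
\eqref{Requiv} and Lemma \ref{fixed} give
\begin{equation}\label{plus}
R^+_{x*w}={}^{\dot x}R_w^+,\qquad R^+_{yw}=R_w^+\ \text{ for } y\in W^w,\qquad
R_v^+\text{ is standard for }v\in V .
\end{equation}
In particular, replacing $w$ by $x*w$ or by $yw$ does not change the set of orbits
that meet $G^w\dot w$.

\emph{Existence.} Since $H\subset R_w^+\subset P^+$, we may replace $w$ by some
$x*w$ and assume that $R_w^+$ is standard. The roots of its unipotent radical are
then $\Delta_+\setminus\Delta^w$. This set is stable under $W^w$ and, by Lemma
\ref{fixed}, under $w\tau$ wherever that map is defined. Choose $y\in W^w$ such
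that the automorphism $yw\tau$ of the root system $\Delta^w$ preserves
$\Delta^w\cap\Delta_+$. Then $yw\tau$ preserves all signs, so $yw\in V$.

\emph{Uniqueness.} Let $v,v'\in V$, $g\in G^v\dot v$, $(p,q)\in E$, and
$pgq^{-1}\in G^{v'}\dot v'$. Then ${}^pR_v=R_{v'}$. By (P3),
$(p,q)=(\dot x,\Theta\dot x)(p_1,q_1)$ with $x\in W_P$ and $p_1\in R_v$. Put
$w=x^{-1}*v'$. Then $R_w=R_v$ and $p_1gq_1^{-1}\in G^v\dot w$. The element $q_1$
lies in the parabolic $\pi_Q^{-1}\pi_P(R_v)$, whose Levi factor is
$\dot v^{-1}G^v\dot v$. So (P2) gives $w\in W^vv$.

By \eqref{plus}, $R^+_{v'}={}^{\dot x}R_v^+$, and both $R^+_{v'}$ and $R_v^+$ are
standard. Hence $x\in W^v$ by (P1), and $(\dot x,\Theta\dot x)\in S^v$. Therefore
$v'=x*w\in W^vv\subset vW_Q$, that is, $v'=v$. \qed

\section{Symplectic leaves of the subgroup $G_-$}

We return to the setting of Sect.~1. Let $G_+$ and $G_-$ be the two projections of
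$G^r$, with Lie algebras $\g_\pm$. Let $V_i$ be the set of minimal length
representatives for $W/W_i$, where $W_i$ is the Weyl group of $L_i$. Put
\[
\Lambda=\{k\in L_1\mid(k,e)\in G^r\},\qquad \h_1^\ort=\Lie\Lambda .
\]
For $k\in\Lambda$, the element $(k,e)$ normalizes
$\g^r\cap(\fl_1'\oplus\fl_2')$, which is the graph of $\theta$. So
$\Lambda\subset Z(L_1)$.

For $v\in V_1$, let $G^v$ be the Levi subgroup whose roots are those with entire
$v$-orbit in $\Delta(L_1)$. Put $K=(G^v)'$, $T=Z(G^v)^\circ$, $\ft=\Lie T$, and
\[
TC^{\dot v}_a(f)=a^{-1}f\Ad_{\dot v}(a)\quad(a,f\in K),\qquad
Z^v=\exp\big(\h_1^\ort+(1-v)(\ft\cap\g_+)\big)\subset T .
\]
Let $\Lambda^v$ be the preimage of $\Lambda$ under the multiplication map
$K\times T\to G^v$.

\begin{theorem}\label{Gminus}
The symplectic leaves of $G_-/\Sigma$ are classified by an element $v\in V_1$, a
$TC^{\dot v}$-orbit in $K$, and an element of $T/Z^v$, the last two taken together
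modulo multiplication by $\Lambda^v$. The leaf attached to the orbit of $f\in K$
has dimension
\[
\dim L_1-\dim G^v-\dim\h_1^\ort+l(v)+\dim TC^{\dot v}_K(f)+\dim Z^v .
\]
The leaves of $G_-$ cover those of $G_-/\Sigma$, and $\Sigma\subset H$.
\end{theorem}

\begin{proof}
We have $G_-=d^{-1}(G\times G_-)$, and $G\times G_-$ is a union of $G^r$ double
cosets $\cO$. By Propositions \ref{passage} and \ref{sigma}, it suffices to
classify these and find their dimensions. Each $\cO$ fibers over $G_-$, and the
fiber over $e$ is one orbit in $G$ of
\[
E=\{(p,q)\mid (p,y),(q,y)\in G^r\text{ for some }y\}
 =\{(kq,q)\mid k\in\Lambda N_+,\ q\in G_+\}.
\]
This group has the form \eqref{E}, with $P=Q=P_+$, $\Theta=\mathrm{id}$, and
$C=\{(kz,z)\mid k\in\Lambda,\ z\in\exp\mathrm{pr}_1\z\}$. The corresponding group
$S^v$ consists of the pairs $(kat,at)$ with $k\in\Lambda$, $a\in K$,
$t\in\exp(\ft\cap\g_+)$. For $f\in K$ and $c\in T$, such a pair sends $fc\,\dot v$
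to
\[
k\cdot af\Ad_{\dot v}(a)^{-1}\cdot ct\Ad_{\dot v}(t)^{-1}\cdot\dot v .
\]
So Theorem \ref{main} gives the classification, and the $S^v$-orbit has dimension
$\dim TC^{\dot v}_K(f)+\dim Z^v$. Finally
$\dim G-\dim G_-=\dim\Lambda N_+$, so the leaf has dimension
$\dim E\cdot(fc\dot v)-\dim\Lambda N_+$. Now apply \eqref{dim}.
\end{proof}

\begin{remark}
In the notation of \cite{Y}, $\Lambda=\Lambda_1H_1^\ort$,
$Z^v=\mathrm{Cong}^v(L^v)H_1^\ort\Ad_{\dot v}(H_1^\ort)$, and
$\Sigma\cong\Sigma_-$. The double used there is $G\times(G_+/\Lambda N_+)$. Its
$G_+$ double cosets fiber over the second factor with the same $E$-orbits as
fibers. Thus we have proved both Theorems 4.5 and 4.16 of \cite{Y}, with their
dimension formulas.
\end{remark}

\section{Symplectic leaves of the group $G$}

\subsection{Classification and dimensions}

Assume that $\theta$ integrates to an isomorphism $\Theta:L_1'\to L_2'$. This
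holds when $G'$ is simply connected, which is the hypothesis of \cite[Sect.~5]{Y}.

Fix $w=(w_1,w_2)\in W\times W$ and take two copies of $\Delta$. Send
$\alpha\in\Delta(L_1)$ in the first copy to $w_2\tau\alpha$ in the second, and
$\alpha\in\Delta(L_2)$ in the second copy to $w_1\tau^{-1}\alpha$ in the first.
Let $G_i^w$ be the Levi subgroup whose roots are the roots of the $i$-th copy on
which this map can be iterated forever. Next, iterate the map starting from each
root of $w_1\Delta(N_+)$ in the first copy and each root of $w_2\Delta(N_-)$ in
the second. Let $\lambda(w)$ be the number of these sequences that end at a
negative root of the first copy or a positive root of the second.

Put $K_i=(G_i^w)'$, $T_i=Z(G_i^w)^\circ$, and $\ft_i=\Lie T_i$. We have
isomorphisms
\[
\phi_1=\Ad_{\dot w_2}\Theta:K_1\to K_2,\qquad
\phi_2=\Ad_{\dot w_1}\Theta^{-1}:K_2\to K_1,
\]
and $K_1$ acts on itself by $TC^{\dot w}_a(f)=a^{-1}f\,\phi_2\phi_1(a)$. Define
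\[
Z^w=\exp\big\{(x+w_1x',\,w_2y+y')\ \big|\ (x,y),(x',y')\in\fc,\
x\in\ft_1,\ y'\in\ft_2\big\}.
\]
This is a subgroup of $T_1\times T_2$, because $\alpha(x)=(\tau\alpha)(y)$ for
$(x,y)\in\fc$ and $\alpha\in\Delta(L_1)$. We write $\codim Z^w$ for its
codimension there. An element $(q_1,q_2)$ of the finite group
$\Phi^w=(K_1\cap T_1)\times(K_2\cap T_2)$ acts on $K_1\times T_1\times T_2$ as
multiplication by $(q_1^{-1}\phi_2(q_2),q_1,q_2)$. For $w\in V_1\times V_2$, these
groups and actions are the ones in \cite[Theorem 5.1]{Y}.

\begin{theorem}\label{G}
1. The $G^r$ double cosets of $G\times G$, and the symplectic leaves of
$G/\Sigma$, are classified by an element $w\in V_1\times V_2$, a
$TC^{\dot w}$-orbit in $K_1$, and an element of $(T_1\times T_2)/Z^w$, the last
two taken together modulo $\Phi^w$. The data $f\in K_1$,
$(c_1,c_2)\in T_1\times T_2$ give the double coset of
$(fc_1\dot w_1,\ \dot w_2^{-1}c_2)$.

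2. The corresponding leaf has dimension
\begin{equation}\label{leafdim}
\dim L_1-\dim K_1+\lambda(w)+\dim TC^{\dot w}_{K_1}(f)-\codim Z^w,
\end{equation}
and the dimension of the double coset is larger by $\dim G$.

3. The leaves of $G$ cover those of $G/\Sigma$, and $\Sigma\subset H$.

4. Let $w_\circ$ be the longest element of $W_2$. Parts 1 and 2 also hold with
$V_1\times w_\circ V_2w_\circ$ in place of $V_1\times V_2$, and
$\lambda(v_1,w_\circ v_2w_\circ)=l(v_1)+l(v_2)$ for $v_i\in V_i$.
\end{theorem}

\begin{proof}
Propositions \ref{passage} and \ref{sigma} give part 3 and reduce the rest to
double cosets. The map $(x_1,x_2)\mapsto(x_1,x_2^{-1})$ carries these to the
orbits of
\[
E=\big\{\big((a_1,b_2),(b_1,a_2)\big)\ \big|\ (a_1,a_2),(b_1,b_2)\in G^r\big\}
\]
on $G\times G$. By \eqref{gr}, this is a group of the form \eqref{E} for the
reductive group $G\times G$. Both parabolics are $P_+\times P_-$, the gluing
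isomorphism is $(m_1,m_2)\mapsto(\Theta^{-1}m_2,\Theta m_1)$, and $C$ is obtained
by taking $(a_1,a_2)$ and $(b_1,b_2)$ in $\exp\z$. The partial map on roots from
Sect.~2.1 is the one described above. So the Levi subgroup attached to $w$ is
$G_1^w\times G_2^w$, and the two definitions of $\lambda(w)$ agree.

The positive system $\Delta_+\sqcup\Delta_+$ is admissible, with
$V=V_1\times V_2$. Since
\[
-w_\circ\Delta_+=(\Delta(L_2)\cap\Delta_+)\cup\Delta(N_-),
\]
the system $\Delta_+\sqcup(-w_\circ\Delta_+)$ is admissible too, and
$P_+\times P_-$ is standard for it. Its simple reflections in the second copy are
the $w_\circ$-conjugates of the usual ones. Hence for this system
$V=V_1\times w_\circ V_2w_\circ$, and $(v_1,w_\circ v_2w_\circ)$ has length
$l(v_1)+l(v_2)$. Theorem \ref{main} applies to both systems, so it only remains to
list the $S^w$-orbits.

In the original coordinates, $S^w$ acts on the points
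$(g_1\dot w_1,\dot w_2^{-1}g_2)$ with $g_i\in G_i^w$. Since
$L_i'\cap G_i^w=K_i\exp(\fl_i'\cap\ft_i)$, it acts by
\[
(g_1,g_2)\mapsto\big(k_1g_1\phi_2(k_2),\ \phi_1(k_1)g_2k_2\big)\,z,
\qquad k_i\in K_i,\quad z\in Z^w .
\]
Write $g_i=f_ic_i$ with $f_i\in K_i$ and $c_i\in T_i$. The group $K_2$ acts freely
on the pairs $(f_1,f_2)$, with complete invariant $f=f_1\phi_2(f_2)^{-1}$. The
element $k_1$ replaces $f$ by $k_1f\,\phi_2\phi_1(k_1)^{-1}$, and $z$ translates
$(c_1,c_2)$. The factorizations $g_i=f_ic_i$ are unique up to
$(f_i,c_i)\mapsto(q_i^{-1}f_i,q_ic_i)$ with $(q_1,q_2)\in\Phi^w$, which changes
$(f,c_1,c_2)$ in the stated way. This proves the classification.

The same description shows that the $S^w$-orbit has dimension
$\dim K_1+\dim TC^{\dot w}_{K_1}(f)+\dim Z^w$. Substitute this in \eqref{dim},
together with
\[
\dim(P_+\times P_-)=\dim G+\dim L_1,\qquad
\dim(G_1^w\times G_2^w)=2\dim K_1+\dim(T_1\times T_2),
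\]
and subtract $\dim G$. The result is \eqref{leafdim}.
\end{proof}

\subsection{Comparison with the original dimension formula}

The formula printed in \cite[Theorem 5.5]{Y}, for $w=(v_1,v_2)\in V_1\times V_2$,
differs from \eqref{leafdim} in two places. It has $\dim Z^w$ for $\codim Z^w$,
and $l(v_1)+l(v_2)$ for $\lambda(w)$. By part 4 of Theorem \ref{G}, the sum of
lengths becomes correct if $v_2$ is conjugated by $w_\circ$ in the other data. The
following Examples show that both corrections are needed.

\begin{example}
For the standard structure, $L_i=H$ and $\fc=\{(x,-x)\mid x\in\h\}$. Every
sequence of roots stops at once, so $\lambda(w)=l(v_1)+l(v_2)$. Also
$\dim Z^w=\dim H+\operatorname{rank}(1-v_1v_2)$. Formula \eqref{leafdim} gives the
familiar value
\[
l(v_1)+l(v_2)+\operatorname{rank}(1-v_1v_2),
\]
in agreement with \cite[Example 5.8]{Y}. For $SL(2)$ with $v_1\ne1$ and $v_2=1$
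this is $2$, while the printed general formula gives $0$.
\end{example}

\begin{example}
Take the Cremmer--Gervais structure on $SL(3)$, with $\Gamma_1=\{\alpha_1\}$ and
$\Gamma_2=\{\alpha_2\}$. Let $c$ be the cyclic permutation matrix with
$\Ad_ce_{ij}=e_{i+1,j+1}$, indices taken modulo $3$. Then $\g^r$ is spanned by
$\fc=\{(x,\Ad_cx)\mid x\in\h\}$ and
\[
(e_{12},e_{23}),\quad(e_{21},e_{32}),\quad(e_{13},0),\quad(e_{23},0),\quad
(0,e_{21}),\quad(0,e_{31}).
\]
The intersection $\g^r\cap\Ad_{(c,c)}\g^r$ is spanned by $\fc$, $(e_{21},e_{32})$,
and $(e_{23},e_{31})$. So the double coset of $(c,c)$ has dimension $16-4=12$, and
the leaf through $c$ has dimension $4$.

On the other hand, $(c,c)=(\dot v_1,\dot v_2^{-1})$ for
$w=(s_1s_2,s_2s_1)\in V_1\times V_2$. Here $\dim L_1=4$, $K_1$ is trivial, and
$Z^w=d(H)$ has both dimension and codimension $2$. The printed formula gives
$4+4-2=6$. Of the four sequences in the definition of $\lambda(w)$, only those
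starting at $-\alpha_1-\alpha_2$ in the first copy and at $\alpha_1+\alpha_2$ in
the second are counted. So $\lambda(w)=2$, and \eqref{leafdim} gives $4+2-2=4$.
\end{example}

\end{document}
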